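\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\axl}{axl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Existence of minimizers for geometrically non-linear 6-parameter shells under sharp constitutive conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

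\begin{abstract}
B\^{\i}rsan and Neff proved that geometrically non-linear 6-parameter shells have energy minimizers if the quadratic strain energy is positive definite. We extend this theorem to semi-definite and to non-convex energies. For mixed boundary conditions we characterize all quadratic energies for which minimizers exist and continue to exist under small changes of the moduli. For energies without coupling of strain and curvature we find explicit necessary and sufficient conditions for existence itself, both for mixed and for clamped boundaries. This determines the whole admissible range of the isotropic and the orthotropic moduli. The main tool is a non-linear Korn inequality for the strain and curvature measures, which needs no smallness assumption.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC 2020):} 74K25, 74G65, 74G22, 49J45.

\section{Introduction}

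In the 6-parameter theory, a deformed shell is described by a position field $y$ and an independent rotation field $R$. B\^{\i}rsan and Neff \cite{BN} showed that the total energy has a minimizer in $H^1\times H^1$ whenever its density is a uniformly positive definite quadratic form in the strain and curvature tensors. We ask which quadratic forms actually have this property.

The method of \cite{BN} goes back to Neff's work on Cosserat plates \cite{N04}. Neff \cite{N07} also treated a vanishing couple modulus, using a superquadratic curvature energy. Shell energies of higher order in the thickness were considered in \cite{GBLN}. For three-dimensional Cosserat bodies there are existence theorems under quasiconvexity and polyconvexity assumptions \cite{TV,CGN}. To our knowledge, all these results require the density to control the full curvature tensor pointwise. Semi-definite curvature energies do occur in shell theory \cite{BN2}, and they have been studied in \emph{linear} Cosserat elasticity \cite{JN}. The Legendre--Hadamard inequality is known as a necessary condition for minimizers \cite{SSN}, and null Lagrangians of Cosserat theories are described in \cite{SB}.

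We call a quadratic form \emph{rigid} if it is non-negative, its kernel contains no complex rank-one matrix, and zero is the only compatible field with values in its kernel (Definition \ref{def}). Our results are as follows.
\begin{itemize}
\item Minimizers exist if the energy dominates a rigid form. It suffices that this holds after adding certain minors, with coefficients that vanish on the free edge (Theorem \ref{main}). The shells, loads and boundary data are those of \cite{BN}, and convexity is not assumed.
\item A form gives existence for all plates with mixed boundary conditions, stably under perturbation of the moduli, \emph{if and only if} it is rigid (Theorem \ref{converse}).
\item For uncoupled energies the stability requirement can be dropped, and the conditions are algebraic (Theorem \ref{uncoupled}). The membrane part must be positive definite. The curvature part must satisfy the strict Legendre--Hadamard condition for clamped plates. For arbitrary mixed conditions it must be non-negative, with no complex rank-one matrix in its kernel.
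\end{itemize}
For coupled energies, the Korn inequality of the linearized theory does not guarantee existence (Remark \ref{vortex}).

We borrow several ideas. The complex rank-one condition comes from the linear theory of Aronszajn, Smith and Ne\v{c}as \cite{Smith,Necas}; see \cite{GLN} for linear inequalities with incompatible fields. Adding a null Lagrangian, and projecting onto a sphere from a generic point, are devices used for liquid crystals by Hardt, Kinderlehrer and Lin \cite{HKL}. We also rely on Wente's inequality \cite{Wente}, on Terpstra's theorem \cite{Terpstra}, and on a decomposition theorem from spectral geometry \cite{GNY}.

Section 2 fixes the model and Section 3 proves the Korn inequality. Section 4 contains the existence theorem and its converse. Section 5 makes the conditions explicit and treats isotropic, orthotropic and layered shells.

\section{Six-parameter shells and their strain measures}

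Let $\omega\subset\R^2$ be a bounded Lipschitz domain. Its boundary is the disjoint union of a clamped part $\partial\omega_d$ of positive length and a possibly empty free part $\partial\omega_f$. As in \cite{BN}, the reference configuration consists of an injective map $y^0$ and a rotation field $Q^0$ with
\begin{equation}\label{ref}
y^0\in W^{1,\infty}(\omega,\R^3),\qquad Q^0\in H^1(\omega,SO(3)),\qquad a:=|\partial_1y^0\times\partial_2y^0|\ge a_0>0 .
\end{equation}
Put $\cH(D)=H^1(D,\R^3)\times H^1(D,SO(3))$. For a pair $g=(y,R)\in\cH(D)$ let
\[
F_\alpha=R^T\partial_\alpha y,\qquad K_\alpha=\axl(R^T\partial_\alpha R),\qquad
X(g)=(X_1|X_2)=\begin{pmatrix}F_1&F_2\\K_1&K_2\end{pmatrix}\in\R^{6\times2}.
\]
We also write $X=(F,K)$. Note that $|X(g)|^2=|\nabla y|^2+\frac12|\nabla R|^2$. With $X^0=X(y^0,Q^0)$ and the tangent basis $a^\alpha$ dual to $\partial_\alpha y^0$, the strain and curvature tensors are
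\[
E^e=Q^0(F_\alpha-F^0_\alpha)\otimes a^\alpha,\qquad K^e=Q^0(K_\alpha-K^0_\alpha)\otimes a^\alpha .
\]
Thus a quadratic form in $(E^e,K^e)$ with bounded measurable coefficients, multiplied by the area factor $a$, can be written as $W(x,X-X^0)$. Here $W(x,\cdot)$ is a quadratic form on $\R^{6\times2}$ with coefficients in $L^\infty(\omega)$. The coercivity hypothesis of \cite{BN} amounts to $W(x,X)\ge C_0|X|^2$ with $C_0>0$.

Each row of $X(g)$ is a linear combination of terms $u\nabla v$, where $u$ is an entry of $R$ and $v$ is an entry of $y$ or $R$. By Rellich's theorem and the boundedness of rotations,
\begin{equation}\label{weak}
g_n\rightharpoonup g\ \text{ in }H^1\quad\Longrightarrow\quad g\in\cH(\omega),\quad X(g_n)\rightharpoonup X(g)\ \text{ in }L^2
\end{equation}
for sequences in $\cH(\omega)$. With $\curl X=\partial_1X_2-\partial_2X_1$, differentiation gives the compatibility equation
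\begin{equation}\label{MC}
\curl X+m(X)=0,\qquad m(X):=(K_1\times F_2-K_2\times F_1,\ K_1\times K_2)\in\R^6 .
\end{equation}
This is the Maurer--Cartan equation of the Euclidean group, and $m(X)$ is the Lie bracket $[X_1,X_2]$. By the Frobenius theorem, every smooth solution of \eqref{MC} on a disc has the form $X(g)$.

\begin{definition}\label{def}
Let $V$ be a quadratic form on $\R^{6\times2}$ with kernel $N$. A \emph{null state} is a pair $g$ with $X(g)\in N$ almost everywhere. The form $V$ is \emph{rigid} if
\begin{itemize}
\item[(R1)] $V\ge0$;
\item[(R2)] the complex space $N+iN$ contains no matrix of rank one;
\item[(R3)] every smooth null state on a disc is constant.
\end{itemize}
\end{definition}

\begin{remark}
Positive definite forms are rigid. If $V\ge0$ and $N=\R X^*$ is a line, then $V$ is rigid exactly when $m(X^*)\ne0$. Indeed, if $m(X^*)=0$, the constant field $X^*$ solves \eqref{MC}. If $m(X^*)\neq0$, then $X_1^*$, $X_2^*$ and $m(X^*)$ are independent. Otherwise some map $[Y,\cdot\,]$ would have the eigenvalue $1$, although it is block triangular with skew-symmetric diagonal blocks. Hence $\varphi X^*$ solves \eqref{MC} only for $\varphi=0$.
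\end{remark}

\section{A Korn inequality for the strain and curvature measures}

For a given pair $g$ and form $V$ we write
\[
\cE(D)=\int_D|X(g)|^2\,dx,\qquad \cV(D)=\int_DV(X(g))\,dx,
\]
and we use $\cE_n,\cV_n$ for a sequence $g_n$. Both quantities are invariant under dilations of the plane. The $L^2$ norm is $\|\cdot\|_D$, and $\|\cdot\|_{-1,D}$ is the norm dual to $\|\nabla\cdot\|_D$ on $H^1_0(D)$. For a disc $B$, the concentric disc with $\tau$ times its radius is $\tau B$.

On a simply connected Lipschitz domain $D$, solving $\Delta\psi=\curl X$ in $H^1_0(D)$ splits every $X\in L^2$, linearly and continuously, as
\begin{equation}\label{hodge}
X=\nabla u+\sigma,\qquad \sigma=\nabla^\perp\psi,\qquad \|\sigma\|_D=\|\curl X\|_{-1,D},\qquad \int_Du=0 .
\end{equation}
We use three known results.

\medskip\noindent
\textbf{(A) Wente's inequality} \cite{Wente}. For every disc $B$ and $u,v\in H^1(B)$ one has $\|\det(\nabla u,\nabla v)\|_{-1,B}\le C\|\nabla u\|_B\|\nabla v\|_B$, with an absolute constant $C$. Since $\curl(u\nabla v)=\det(\nabla u,\nabla v)$, it follows that
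\begin{equation}\label{wente}
\|\curl X(g)\|^2_{-1,B}\le C\min\{\cE(B),\cE(B)^2\}.
\end{equation}

\noindent
\textbf{(B) The linear Korn inequality} \cite{Smith,Necas}. If $V$ satisfies (R1) and (R2), then on every bounded Lipschitz domain
\begin{equation}\label{lin}
\|\nabla u\|^2_D\le C\Big(\int_DV(\nabla u)+\|u\|_D^2\Big),\qquad u\in H^1(D,\R^6).
\end{equation}
The solutions of $\nabla p\in N$ form a finite-dimensional space $\mathcal P$ of polynomials, and $\min_{p\in\mathcal P}\|\nabla(u-p)\|_D^2\le C\int_DV(\nabla u)$. By a partition of unity, \eqref{lin} also holds for a family $V(x,\cdot)$ of such forms that is continuous on $\overline D$.

\medskip\noindent
\textbf{(C) Decomposition into annuli} \cite[Theorem 1.1]{GNY}. For $A=\{r\le|x-x_0|<\rho\}$ with $r\ge0$, put $A^*=\{r/2\le|x-x_0|<2\rho\}$. There is an absolute constant $c_*>0$ with the following property. For every finite non-atomic Borel measure $\nu$ on $\R^2$ and every $k\ge1$, there are annuli $A_1,\dots,A_k$ such that $\nu(A_i)\ge c_*\nu(\R^2)/k$ and the $A_i^*$ are pairwise disjoint.

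\begin{lemma}\label{null}
Let $V$ satisfy {\rm(R1)} and {\rm(R2)}.
\begin{itemize}
\item[\rm(a)] Every null state of class $H^1$ is smooth in the interior.
\item[\rm(b)] If $\cE$ is bounded on the set of $H^1$ null states on the unit disc, then {\rm(R3)} holds.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply \eqref{hodge} to $X=X(g)$ on a disc $B$. Since $V(\nabla u)=V(\sigma)$, statement (B) and \eqref{wente} give $p\in\mathcal P$ with
\begin{equation}\label{approx}
\|X-\nabla p\|_B\le C\,\cE(B).
\end{equation}
By scaling, $C$ does not depend on $B$. As $\|\nabla p\|_{\tau B}\le C\tau\|\nabla p\|_B$ for $\tau<1$, we obtain
\[
\cE(\tau B)^{1/2}\le C\big(\tau+\cE(B)^{1/2}\big)\cE(B)^{1/2}.
\]
For a small fixed $\tau$ and all sufficiently small discs, the right side is at most $\tau^{3/4}\cE(B)^{1/2}$. Iteration gives $\cE(B)\le Cr^{3/2}$ for discs of radius $r$, locally uniformly. Then \eqref{approx} yields $\|X-\nabla p\|_B^2\le Cr^3$, so $X\in C^{0,1/2}_{\rm loc}$ by Campanato's criterion \cite{Camp}.

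By (R2), the operator $\curl$ has injective symbol on $N$-valued fields. If $X\in H^k_{\rm loc}\cap L^\infty_{\rm loc}$, then $m(X)\in H^k_{\rm loc}$, and elliptic regularity for \eqref{MC} gives $X\in H^{k+1}_{\rm loc}$. Thus $X$ and $g$ are smooth.

(b) Choose $\ell\ge1$ such that $\mathcal P$ has no element of degree $\ell+1$. Then $\curl$ is injective on $N$-valued homogeneous polynomials of degree $\ell$. Applying a left inverse to Taylor coefficients, we see that $\nabla^\ell X$ is a fixed linear function of $\nabla^{\ell-1}\curl X$ for every smooth $N$-valued $X$. By \eqref{MC}, the jet $j=(X,\dots,\nabla^{\ell-1}X)$ of a null state therefore satisfies $\partial_\alpha j=P_\alpha(j)$, with fixed polynomial maps $P_\alpha$.

Put $[j]=\max_{k<\ell}|\nabla^kX|^{1/(k+1)}$. Integration along rays gives $X(x+h)=\Phi(h,j(x))$ for small $h$. Here $\Phi$ is real analytic near $\{|h|\le c_0,\ [j]\le1\}$ and bounded by $2$ on this set, for some $c_0>0$. Rescaling gives two facts.
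\begin{itemize}
\item[(1)] If $[j(x)]\le1/\rho$, then $X$ continues analytically to $B(x,c_0\rho)$, with $|X|\le2/\rho$ there. The continuation is $N$-valued and solves \eqref{MC}, by analyticity.
\item[(2)] If $\cE(B(x_n,r_n))\to0$, then $r_n[j(x_n)]\to0$.
\end{itemize}
To see (2), suppose it fails. Rescale a subsequence so that $x_n=0$, $[j(0)]=1$ and $\inf r_n>0$. A further subsequence of the fields converges smoothly near $0$. The limit vanishes but has $[j(0)]=1$, which is absurd.

Now take a null state of finite energy on a disc, and let $d(x)$ be the distance to the boundary. By (2), $d(x)[j(x)]\to0$ as $d(x)\to0$. By (1), $X$ continues to $B(x,2d(x))$ for all $x$ near the boundary. These continuations agree on overlaps, because each overlap is convex and meets the original disc. So the state extends to a larger concentric disc.

By hypothesis and scaling, all such extensions obey one energy bound. Hence there is no finite maximal radius, and the state extends to $\R^2$ with finite energy. Now (2) gives $|x|[j(x)]\to0$ as $|x|\to\infty$. By (1), $|X|\le c_0/|x|$ on $B(x,2|x|)$ for all large $|x|$. Thus $X=0$. A smooth null state has finite energy on smaller discs, so (R3) follows.
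\end{proof}

The next lemma passes from small energies to arbitrary ones.

\begin{lemma}\label{local}
Let $V$ be rigid and $0<\theta<1$. There is $C_\theta$ such that for every disc $B$ and every $g\in\cH(2B)$,
\begin{equation}\label{loc}
\cE(B)\ge\theta\max\{1,\cE(2B)\}\quad\Longrightarrow\quad\cE(B)\le C_\theta\,\cV(2B).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. There is $\varepsilon_0>0$ such that, for discs $B_n$, the conditions $\cE_n(B_n)\le\varepsilon_0$ and $\cV_n(B_n)\to0$ imply $\cE_n(B_n)\to0$.}

Rescale to the unit disc $B$ and subtract the mean of $y_n$. Every weak limit of $g_n$ is a null state, by \eqref{weak} and (R1). It is constant by Lemma \ref{null}(a) and (R3). Thus $X(g_n)\rightharpoonup0$, and the functions $u_n$ in \eqref{hodge} tend to $0$ in $L^2$. From \eqref{lin} and \eqref{wente} we get $\cE_n(B)\le C\cE_n(B)^2+o(1)$. Take $\varepsilon_0=1/(2C)$.

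\emph{Step 2. For each $\varepsilon>0$ there is $\delta>0$ such that every annulus with $\cE(A)\ge\varepsilon$ and $\cE(A^*)\le\varepsilon_0/2$ satisfies $\cV(A^*)\ge\delta$.}

Otherwise there are such $A_n,g_n$ with $\cV_n(A_n^*)\to0$. Step 1 excludes discs, so we may assume $A_n=\{1\le|x|<\rho_n\}$. Cover the ring $\{0.6\le|x|\le0.9\}$ by finitely many discs contained in $\{1/2<|x|<1\}$. By Step 1, the energy on this ring tends to zero. Hence there are circles $|x|=t_n$ in the ring on which the tangential derivative of $g_n$ tends to zero in $L^2$. The oscillation of $g_n$ on these circles also tends to zero.

Extend $g_n$ inside the circle, homogeneously of degree one in a chart centred at one of its values. The extension has energy $o(1)$. The resulting pairs on the discs $\{|x|<2\rho_n\}$ satisfy the hypotheses of Step 1 but have energy at least $\varepsilon$. This is a contradiction.

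\emph{Step 3.} Let $B$ be the unit disc. Apply (C) with $\nu=1_B|X(g)|^2dx$ and $k=\lceil600+8\cE(2B)/\varepsilon_0\rceil$. The hypothesis in \eqref{loc} gives $k\le C\cE(B)/\theta$. Thus $\nu(A_i)\ge\varepsilon$, with $\varepsilon>0$ depending only on $\theta$ and $V$.

Each $A_i$ contains a point $x\in B$. If $A_i^*\not\subset2B$, the outer radius of $A_i$ exceeds $1/3$. Then $A_i^*\cap2B$ contains a disc of radius $1/6$, whose centre is obtained by moving $x$ radially outwards by $1/6$. By comparison of areas, this happens for at most $144\le k/4$ indices. Among the other indices, at most $2\cE(2B)/\varepsilon_0\le k/4$ have $\cE(A_i^*)>\varepsilon_0/2$. Step 2 applies to all the rest, so
\[
\cV(2B)\ge\delta k/2\ge4\delta\,\cE(B)/\varepsilon_0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{korn}
Let $V(x,\cdot)$, $x\in\overline\omega$, be a continuous family of rigid forms. There is $C_1$ such that
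\begin{equation}\label{K}
\int_\omega|X(g)|^2\,dx\le C_1\Big(1+\int_\omega V(x,X(g))\,dx\Big)\qquad\text{for all }g\in\cH(\omega).
\end{equation}
\end{theorem}

\begin{proof}
The domain is a finite union of simply connected Lipschitz domains, and $V\ge0$. So we may assume that $\omega$ is simply connected. Let $\cV$ now refer to the variable form.

Under the hypothesis of \eqref{loc}, freezing the coefficients at a point $x_0\in\overline\omega$ changes $\cV(2B)$ by at most $\theta^{-1}\cE(B)\sup_{x\in2B}|V(x,\cdot)-V(x_0,\cdot)|$. This error can be absorbed when $2B$ lies close to $x_0$. By compactness of $\overline\omega$, \eqref{loc} holds with a single constant for all discs with $2B\subset\omega$ and radius at most some $r_\theta>0$. For each such disc, either $\cE(B)<\theta$, or $\cE(B)<\theta\cE(2B)$, or $\cE(B)\le C_\theta\cV(2B)$. In all three cases
\begin{align}
\cE(B)&\le\theta+\theta\,\cE(2B)+C_\theta\cV(2B),\label{a}\\
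\min\{\cE(B),\cE(B)^2\}&\le\theta\,\cE(2B)+C_\theta\cV(2B).\label{b}
\end{align}
Below, constants $C$ without a subscript do not depend on $\theta$. Cover a set $D\Subset\omega$ by small equal discs whose doubles have bounded overlap. Then \eqref{a} gives
\begin{equation}\label{int}
\cE(D)\le C\theta\,\cE(\omega)+C_{\theta,D}\big(1+\cV(\omega)\big),
\end{equation}
where $C$ is absolute.

Take a Whitney cover of $\omega$ by discs $B_j$, with radii $r_j$ comparable to their distance from $\partial\omega$ and with doubles $2B_j\subset\omega$ of bounded overlap. Let $\varphi_j$ be a subordinate partition of unity with $|\nabla\varphi_j|\le C/r_j$. Hardy's inequality gives $\sum_j\|\nabla(\varphi_j\psi)\|_\omega^2\le C\|\nabla\psi\|_\omega^2$ for $\psi\in C_c^\infty(\omega)$. By duality and \eqref{wente},
\begin{equation}\label{curl}
\|\curl X(g)\|^2_{-1,\omega}\le C\sum_j\min\{\cE(B_j),\cE(B_j)^2\}\le C\theta\,\cE(\omega)+C_\theta\big(1+\cV(\omega)\big).
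\end{equation}
Here we used \eqref{b} for $r_j\le r_\theta$, and \eqref{int} for the union of the other discs.

Next, there is $D\Subset\omega$ such that
\[
\|\nabla u\|^2_\omega\le C\Big(\int_\omega V(x,\nabla u)+\|\nabla u\|_D^2\Big)\qquad\text{for all }u\in H^1(\omega,\R^6).
\]
Otherwise we find $u_n$ of mean zero with $\|\nabla u_n\|_\omega=1$, $\int V(x,\nabla u_n)\to0$ and $\nabla u_n\to0$ in $L^2_{\rm loc}$. Then $u_n\to0$ in $L^2(\omega)$, contrary to \eqref{lin}. Apply this inequality to the splitting \eqref{hodge} of $X(g)$. With \eqref{int} and \eqref{curl} we obtain
\[
\cE(\omega)\le C\big(\cV(\omega)+\|\curl X(g)\|^2_{-1,\omega}+\cE(D)\big)\le C\theta\,\cE(\omega)+C_\theta\big(1+\cV(\omega)\big).
\]
Choose $\theta$ with $C\theta\le1/2$.
\end{proof}

\section{The minimization problem}

We consider the problem of \cite{BN}: minimize
\begin{equation}\label{I}
I(y,R)=\int_\omega W\big(x,X(y,R)-X^0\big)\,dx-\int_\omega f\cdot(y-y^0)\,dx-\int_{\partial\omega_f}n^*\cdot(y-y^0)\,ds-\Pi(R)
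\end{equation}
over $\cA=\{g\in\cH(\omega):g=g^*\text{ on }\partial\omega_d\}$. Area and length factors are included in the loads, and $\Pi$ is the potential of all external couples. The data satisfy
\begin{equation}\label{data}
\begin{gathered}
f\in L^2(\omega,\R^3),\qquad n^*\in L^2(\partial\omega_f,\R^3),\qquad g^*\in\cH(\omega),\\
\Pi:L^2(\omega,SO(3))\to\R\ \text{ is bounded and continuous}.
\end{gathered}
\end{equation}

\subsection{Main result: Minimizers without positive definiteness}

\begin{theorem}\label{main}
Let $V(x,\cdot)$, $x\in\overline\omega$, be a continuous family of rigid forms. There is $\varepsilon>0$, depending only on $\omega$ and $V$, with the following property. Let $W$ be a quadratic form with coefficients in $L^\infty(\omega)$. Suppose that, for some $c\in C(\overline\omega,\R^6)$ vanishing on $\partial\omega_f$,
\begin{equation}\label{hyp}
W(x,X)+c(x)\cdot m(X)\ \ge\ V(x,X)-\varepsilon|X|^2\qquad\text{for a.e. $x$ and all $X$}.
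\end{equation}
Then $I$ attains its minimum on $\cA$, for every reference configuration \eqref{ref} and all data \eqref{data}.
\end{theorem}

The theorem of \cite{BN} is the case $c=0$, $V=C_0|X|^2$. In general \eqref{hyp} does not make any of the integrands convex. The following lemma takes the place of convexity.

\begin{lemma}\label{lsc}
Let $G(x,\cdot)$ be a quadratic form with coefficients in $L^\infty(\omega)$. If $\cG(g)=\int_\omega G(x,X(g))$ is bounded below on $\cH(\omega)$, then it is weakly sequentially lower semicontinuous there.
\end{lemma}

\begin{proof}
Let $g_n=(y_n,R_n)\rightharpoonup g=(y,R)$ and put $Z_n=X(g_n)-X(g)$. By \eqref{weak}, $Z_n\rightharpoonup0$, so
\begin{equation}\label{split}
\cG(g_n)=\cG(g)+\int_\omega G(x,Z_n)+o(1).
\end{equation}
We transfer $Z_n$ to an arbitrary pair $h=(z,S)\in\cH(\omega)$. Put $U=SR^T$ and $w_n=y_n-y$. Extend them to a disc $B\supset\omega$ so that $U\in H^1\cap L^\infty$ and $w_n\rightharpoonup0$ in $H^1$.

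If $U'$ is smooth on $\overline B$, then $\curl(U'\nabla w_n)\rightharpoonup0$ in $L^2$, hence strongly in $H^{-1}$. By (A), $\|\curl((U-U')\nabla w_n)\|_{-1,B}\le C\|\nabla(U-U')\|_B$, which can be made arbitrarily small. So \eqref{hodge} provides $v_n$ with $\nabla v_n-U\nabla w_n\to0$ in $L^2$.

For $h_n=(z+v_n,UR_n)\in\cH(\omega)$, the product rule gives
\begin{align*}
F(h_n)&=F(g_n)+R_n^TR\,\big(F(h)-F(g)\big)+o(1)\quad\text{in }L^2,\\
K(h_n)&=K(g_n)+R_n^TR\,\big(K(h)-K(g)\big).
\end{align*}
Since $R_n^TR\to\id$ boundedly and in measure, $X(h_n)=X(h)+Z_n+o(1)$ in $L^2$. Therefore
\[
\inf\cG\le\liminf\cG(h_n)=\cG(h)+\liminf\int_\omega G(x,Z_n).
\]
Taking the infimum over $h$ shows that the last term is non-negative. Now use \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\varepsilon=1/(4C_1)$, with $C_1$ from \eqref{K}. Choose a smooth field $\tilde c$ that vanishes near the closure of $\partial\omega_f$ and satisfies $|(c-\tilde c)\cdot m(X)|\le\varepsilon|X|^2$. The form $G=W+\tilde c\cdot m$ satisfies $G\ge V-2\varepsilon|X|^2$. By Theorem \ref{korn},
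\begin{equation}\label{coer}
\cG(g)\ge2\varepsilon\,\cE(\omega)-1\qquad\text{on }\cH(\omega).
\end{equation}
By Lemma \ref{lsc}, $\cG$ is weakly sequentially lower semicontinuous.

We show that the added term is affine in $X(g)$ on $\cA$. Let $u,v$ be entries of $g\in\cA$, let $u^*,v^*$ be the same entries of $g^*$, and let $\varphi$ be a component of $\tilde c$. Choose a smooth $\chi$ equal to $1$ near the support of $\varphi$ and to $0$ on $\partial\omega_f$. Then $\varphi(u-u^*)$ and $\chi(v-v^*)$ lie in $H^1_0(\omega)$. A Jacobian with one factor in $H_0^1$ has integral zero, so
\[
\int_\omega\det\big(\nabla(\varphi u),\nabla v\big)=\int_\omega\det\big(\nabla(\varphi u^*),\nabla v^*\big).
\]
Summing over the terms $u\nabla v$ of $X=X(g)$ and using \eqref{MC}, we find
\[
\int_\omega\tilde c\cdot m(X)=\int_\omega(\partial_1\tilde c\cdot X_2-\partial_2\tilde c\cdot X_1)+\text{const}\qquad\text{on }\cA .
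\]
Thus $I-\cG$ is the sum of a constant, a bounded linear functional of $X(g)\in L^2$, and the load terms. It is weakly sequentially continuous, by \eqref{weak} and \eqref{data}. By the Poincar\'e and trace inequalities, $|I-\cG|\le C(1+\cE(\omega)^{1/2})$ on $\cA$.

It follows from \eqref{coer} that $I$ is bounded below and that minimizing sequences are bounded in $H^1$. A weak limit of such a sequence belongs to $\cA$ and minimizes $I$.
\end{proof}

The same proof allows additional terms that are linear in $X$ with $L^2$ coefficients, such as residual stresses.

\subsection{Necessity of rigidity}

Necessity can already be seen on homogeneous plates: $y^0=(x_1,x_2,0)$, $Q^0=\id$, and $W$ is independent of $x$. We call such a form \emph{solvable} on $(\omega,\partial\omega_d)$ if the plate problem has a minimizer for all data \eqref{data}.

\begin{theorem}\label{converse}
For an arbitrary quadratic form $W$ on $\R^{6\times2}$, the following are equivalent.
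\begin{itemize}
\item[\rm(i)] $W$ is rigid.
\item[\rm(ii)] Inequality \eqref{K} holds with $V=W$ on every bounded Lipschitz domain.
\item[\rm(iii)] For every $(\omega,\partial\omega_d)$, all forms in some neighbourhood of $W$ are solvable on $(\omega,\partial\omega_d)$.
\end{itemize}
\end{theorem}

The proof uses three constructions. We write $B_1$ for the unit disc.

\begin{lemma}\label{cone}
Suppose that $W$ violates {\rm(R1)} or {\rm(R2)}. Then there are a sector $D$ with vertex $0$ and smooth pairs $g_n$, equal to $(0,\id)$ for $|x|\ge1/2$, such that
\[
\int_DW(X(g_n))\le2,\qquad\cE_n(D)\ge n .
\]
Moreover, $g_{n+1}=g_n$ on the closure of $\{g_n\ne(0,\id)\}$. If $W\le0$ at some real rank-one matrix, one can take $D=\R^2$. The same statements hold for forms in $K\in\R^{3\times2}$ alone, with $y_n=0$.
\end{lemma}

\begin{proof}
We first find $D$ such that
\begin{equation}\label{ratio}
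\inf\Big\{\int_DW(\nabla u):\ u\in C_c^\infty(\R^2\setminus\{0\},\R^6),\ \|\nabla u\|_D=1\Big\}\le0 .
\end{equation}
If $W(b\otimes\xi)\le0$ for real $b,\xi\ne0$, use $D=\R^2$ and $u=b\chi\cos(k\xi\cdot x)$, with a cut-off function $\chi$ and $k\to\infty$.

If $W(X)<0$, use $D=\{|x_2|<\tau x_1\}$ with small $\tau$. On $D$ take $u=\chi(x_1)X_1+x_2\chi'(x_1)X_2$, where $0\ne\chi\in C_c^\infty(1,2)$. Then $\nabla u=\chi'X+O(\tau)$.

If $W\ge0$ and $0\ne b\otimes\zeta\in N+iN$, we may assume $\re\zeta\ne0$. Use $D=\{\re\zeta\cdot x<0\}$ and a cut-off $\chi$ that is non-zero at a point of $\partial D\setminus\{0\}$. The real and imaginary parts of $b\chi e^{k\zeta\cdot x}$ have $W$-energy $O(1/k)$, and one of them has Dirichlet integral of order $k$. This proves \eqref{ratio} in all cases.

Write $u=(v,\vartheta)$. The pair $(\delta v,\exp(\delta\,\vartheta\times))$ has $X=\delta\nabla u+O(\delta^2)$. So for each $j\ge1$ there is a smooth pair, equal to $(0,\id)$ outside an annulus around $0$, with $\cE(D)=s_j\in(0,1]$ and $W$-energy at most $2^{-j}s_j$. Take $\lceil1/s_j\rceil$ dilated copies of it. Place all copies, for all $j$, in disjoint annuli inside $\frac12B_1$. Let $g_n$ consist of the copies with $j\le n$.
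\end{proof}

\begin{lemma}\label{fold}
For $M\in L^2(\omega,\R^{3\times2})$ and $\delta>0$, there is a Lipschitz pair $(u,U)$, equal to $(0,\id)$ near $\partial\omega$, with $\|\nabla u-UM\|^2_\omega<\delta$.
\end{lemma}

\begin{proof}
By approximation in $L^2$, it suffices to treat a constant matrix of rank two on a square. Write $M=M'S$, where $M'$ has orthonormal columns and $S\in GL(2)$. The map
\[
u_h(x)=M'\big(\dist((Sx)_1,h\mathbb Z),\ \dist((Sx)_2,h\mathbb Z)\big)^T
\]
satisfies $|u_h|\le h$ and $\nabla u_h=U_hM$, with a piecewise constant field $U_h\in SO(3)$. Cutting off $u_h$ in a boundary layer of width $h$ produces a squared error $O(h)$. Since $SO(3)$ is connected, $U_h$ is an $L^2$ limit of Lipschitz rotation fields equal to $\id$ near the edges of its cells.
\end{proof}

The third construction is the projection device of \cite{HKL}. Let $w$ be a Lipschitz map from $\overline\omega$ to the closed unit ball of $\R^4$. For $|b|<1/2$, let $\pi_b(w)$ be the point where the ray from $b$ through $w$ meets $S^3$. Then $\pi_b(w)=w$ where $|w|=1$, and $|\nabla\pi_b(w)|\le C|\nabla w|/|w-b|$. The image of $w$ is a compact null set. Given $T\subset\overline\omega$, averaging over $b$ therefore yields a Lipschitz map $\pi_b(w)$ with
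\begin{equation}\label{proj}
\int_T|\nabla\pi_b(w)|^2\le C\int_T|\nabla w|^2 .
\end{equation}
We regard $S^3$ as the group of unit quaternions, which covers $SO(3)$.

\begin{proof}[Proof of Theorem \ref{converse}]
By Theorems \ref{korn} and \ref{main}, (i) implies (ii) and (iii). Each of (ii) and (iii) implies that for every $(\omega,\partial\omega_d)$ there are $\kappa,C>0$ with
\begin{equation}\label{gard}
\int_\omega W(X(g))\ge\kappa\,\cE(\omega)-C\qquad\text{whenever }g=(0,\id)\text{ on }\partial\omega_d .
\end{equation}
For (iii), this holds because the unloaded energy of $W-2\kappa|X|^2$ is bounded below when $\kappa$ is small. We deduce (i) from \eqref{gard}.

Lemma \ref{cone}, applied on $\omega=D\cap B_1$ with the circular arc clamped, gives (R1) and (R2). By Lemma \ref{null}(b), it remains to prove \eqref{K} on $B_1$.

Suppose that \eqref{K} fails. Then there are $g_n=(y_n,R_n)$ with
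\[
\lambda_n^2:=\cE_n(B_1)\to\infty,\qquad\int_{B_1}W(X(g_n))=o(\lambda_n^2).
\]
In two dimensions, smooth maps into $SO(3)$ are dense in $H^1$ \cite{SU}. So we may take $g_n$ smooth on $\overline B_1$, with $y_n$ of mean zero. Along a subsequence, $y_n/\lambda_n\rightharpoonup z$ in $H^1$, and $\lambda_n^{-2}|X(g_n)|^2dx$ converges weakly to a probability measure $\nu$ on $\overline B_1$.

Choose a closed boundary arc $\Gamma$ with $\nu(\Gamma)\le1/2$, and put $d=\dist(\cdot,\Gamma)$. Given $\delta>0$, choose $t>0$ so small that, with $T=\{t\le d\le2t\}$,
\[
\nu(T)<\delta,\qquad\nu(\{d\le2t\})<3/4,\qquad\int_{\{d\le2t\}}|\nabla z|^2<\delta .
\]
Let $\eta$ be a Lipschitz function with values in $[0,1]$, equal to $0$ for $d\le t$ and to $1$ for $d\ge2t$.

Lift $R_n$ to $p_n:\overline B_1\to S^3$ and apply \eqref{proj} to $w=\eta p_n+(1-\eta)1$. This gives rotation fields $\tilde R_n$, equal to $\id$ for $d\le t$ and to $R_n$ for $d\ge2t$, with $\int_T|\nabla\tilde R_n|^2\le C\cE_n(T)+C_t$. Take $(u,U)$ from Lemma \ref{fold} with $M=\nabla z$, and put
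\[
\tilde g_n=(\tilde y_n,U\tilde R_n),\qquad\tilde y_n=\lambda_nu+\eta\,U(y_n-\lambda_nz).
\]
Then $\tilde g_n=(0,\id)$ on $\Gamma$. Since $y_n/\lambda_n\to z$ in $L^2$,
\[
\lambda_n^{-1}\nabla\tilde y_n=U\big(\eta\lambda_n^{-1}\nabla y_n+(1-\eta)\nabla z\big)+(\nabla u-U\nabla z)+o(1)\quad\text{in }L^2 .
\]
The factor $U$ changes $K$ by a term bounded independently of $n$. Hence
\[
\limsup_{n\to\infty}\lambda_n^{-2}\big\|X(\tilde g_n)-1_{\{d>2t\}}X(g_n)\big\|^2_{B_1}\le C\delta ,
\]
with $C$ independent of $\delta$. For small $\delta$, inequality \eqref{gard} on $(B_1,\Gamma)$ now gives $C\delta\ge\kappa(1/2-C\sqrt\delta)^2$. This is false as $\delta\to0$.
\end{proof}

\section{Explicit conditions and applications}

Condition (R3) concerns a differential equation. For the rotations alone, it turns out to follow from (R2).

\begin{proposition}\label{so3}
Let $N'\subset\R^{3\times2}$ be a subspace such that $N'+iN'$ contains no rank-one matrix. Then every smooth $N'$-valued solution of $\curl K+K_1\times K_2=0$ on an open set vanishes.
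\end{proposition}

\begin{proof}
If $K=\varphi K^*$ with a constant $K^*$ of rank two, the scalar product of the equation with $K_1^*\times K_2^*$ gives $\varphi=0$. This settles $\dim N'\le1$. We cannot have $\dim N'\ge3$, because on a three-dimensional subspace the determinant of $K\mapsto\zeta_1K_1+\zeta_2K_2$ vanishes for some complex $\zeta\ne0$. So let $\dim N'=2$.

\emph{Normal form.} The maps $K\mapsto K_1$ and $K\mapsto K_2$ are injective on $N'$. Their images are distinct planes, by the same determinant argument. Let $b_2$ span the intersection of these planes. Then $N'$ is spanned by $(b_1|b_2)$ and $(b_2|b_3)$, for a basis $b_1,b_2,b_3$ of $\R^3$. Equivalently, the elements of $N'$ are the maps
\[
\xi\mapsto T\big(\operatorname{sym}(u\otimes\xi)\big),\qquad u\in\R^2,
\]
for an isomorphism $T$ from the symmetric $2\times2$ matrices to $\R^3$.

The substitution $x=Px'$ preserves the equation and replaces $T(S)$ by $T(PSP^T)$. Minimizing $|T(PP^T)|$ under $\det P=1$ makes $T(\id)$ orthogonal to the images of the trace-free matrices. A further rotation makes the images of $\operatorname{diag}(1,-1)$ and $e_1\otimes e_2+e_2\otimes e_1$ orthogonal. In a suitable positively oriented orthonormal basis of $\R^3$, the rows of $K$ are then
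\[
\lambda_1(u_1,u_2),\qquad\lambda_2(u_1,-u_2),\qquad\lambda_3(u_2,u_1),\qquad\lambda_i\neq0.
\]
Changing the sign of $u$ if necessary, we have $l_i:=\lambda_1\lambda_2\lambda_3/\lambda_i^2>0$. The equation becomes
\[
\partial_1u_2-\partial_2u_1=-l_1|u|^2,\quad\ \partial_1u_2+\partial_2u_1=l_2(u_2^2-u_1^2),\quad\ \partial_1u_1-\partial_2u_2=2l_3u_1u_2 .
\]
Put $v=u_2-iu_1$, $\partial=\frac12(\partial_1-i\partial_2)$, $\kappa=l_1/2>0$, $p=(l_2+l_3)/4>0$ and $q=(l_2-l_3)/4$. Then, for some real function $w$,
\begin{equation}\label{v}
\partial v=-\kappa|v|^2+iw,\qquad\bar\partial v=pv^2+q\bar v^2 .
\end{equation}

\emph{Integrability conditions.} The identity $\bar\partial\partial v=\partial\bar\partial v$ gives
\begin{equation}\label{w}
\bar\partial w=\alpha wv-i\beta|v|^2v-i\gamma\bar v^3,
\end{equation}
where $\alpha=2p-\kappa$, $\beta=2q^2-\kappa s$, $\gamma=q(2p+\kappa)$ and $s=p+\kappa$. Since $\partial\bar\partial w$ is real, \eqref{v} and \eqref{w} imply
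\begin{equation}\label{w2}
\alpha w^2=A|v|^4+B\re v^4,
\end{equation}
with
\[
A=3\gamma q-\beta s=\kappa s^2+q^2(4p+\kappa)>0,\qquad B=\beta q+\gamma s=2q(q^2+ps).
\]
Suppose that $v\ne0$ on a disc. Put $\zeta=v^4/|v|^4$ and $\tau=w/|v|^2$, so that \eqref{w2} reads
\begin{equation}\label{t1}
\alpha\tau^2=A+\tfrac12B(\zeta+\zeta^{-1}).
\end{equation}
Apply $\bar\partial$ to \eqref{w2} and divide by $2v|v|^4$. This gives
\[
\alpha^2\tau^2-i\alpha\tau(\beta+\gamma\zeta^{-1})=A(p-\kappa+q\zeta^{-1}-i\tau)+B\big(p\zeta+q-(\kappa+i\tau)\zeta^{-1}\big).
\]
Eliminating $\tau^2$ by \eqref{t1}, we get
\begin{equation}\label{t2}
i\tau\big[A-\alpha\beta+(B-\alpha\gamma)\zeta^{-1}\big]=\tfrac12B\kappa\,\zeta+(Bq-Ap)+\big(Aq-Bp-\tfrac12B\kappa\big)\zeta^{-1}.
\end{equation}
The function $\zeta$ is not constant, since otherwise $K$ would take values in a line. So it takes infinitely many values. As $A>0$, \eqref{t1} forces $\alpha\ne0$.

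Square \eqref{t2}, multiply by $\alpha$ and insert \eqref{t1}. The result is an identity between Laurent polynomials in $\zeta$. The coefficient of $\zeta^2$ is $0$ on the left and $\alpha B^2\kappa^2/4$ on the right. Hence $B=0$, so $q=\gamma=0$. Now \eqref{t2} says $i\tau(A-\alpha\beta)=-Ap$. The left side is imaginary and the right side is real and non-zero, a contradiction.
\end{proof}

When $W(x,F,0)$ is positive definite in $F$, we define the \emph{reduced curvature energy} by $W_r(x,K)=\min_FW(x,F,K)$.

\begin{theorem}\label{explicit}
Let the coefficients of $W$ be continuous on $\overline\omega$, and assume:
\begin{itemize}
\item[\rm(H1)] $W(x,F,0)>0$ for all $x\in\overline\omega$ and $F\ne0$;
\item[\rm(H2)] $W_r(x,b\otimes\xi)>0$ for all $x\in\overline\omega$ and all non-zero $b\in\R^3$, $\xi\in\R^2$;
\item[\rm(H3)] for $x$ in the closure of $\partial\omega_f$, the form $W_r(x,\cdot)$ is non-negative and its complexified kernel contains no rank-one matrix.
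\end{itemize}
Then $I$ has a minimizer in $\cA$, for every reference configuration \eqref{ref} and all data \eqref{data}.
\end{theorem}

\begin{proof}
Terpstra's theorem \cite{Terpstra} states that a quadratic form on $\R^{3\times2}$ which is non-negative on rank-one matrices becomes non-negative after adding a suitable term $c^1\cdot(K_1\times K_2)$. Apply it to $W_r(x,K)-2\kappa|K|^2$, with $\kappa>0$ small. A partition of unity then gives a continuous field $c^1$ with
\[
W_r(x,K)+c^1(x)\cdot(K_1\times K_2)\ge\kappa|K|^2\qquad\text{on }\overline\omega .
\]
If $\partial\omega_f=\emptyset$, Theorem \ref{main} applies with $c=(0,c^1)$ and the positive definite form $V=W+c\cdot m$.

Otherwise, let $\lambda(x)$ be the least eigenvalue of $W_r(x,\cdot)$, and put
\[
\mu=\dist(\cdot,\partial\omega_f)+\max\{0,-\lambda\},\qquad t=\frac{\mu}{\kappa+\mu},\qquad c=(0,tc^1),\qquad V=W+c\cdot m .
\]
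By (H3), $c$ vanishes on $\partial\omega_f$. We have $V_r\ge(1-t)(W_r+\mu|K|^2)$, so $V$ is positive definite off the closure of $\partial\omega_f$. On that closure $V=W\ge0$, and by (H1) its kernel is a linear graph $\{(LK,K):K\in\ker W_r\}$. There (R2) follows from (H3), and (R3) follows from Proposition \ref{so3}. Theorem \ref{main} applies again.
\end{proof}

For uncoupled energies, none of these conditions can be weakened.

\begin{theorem}\label{uncoupled}
Let $W(F,K)=W_1(F)+W_2(K)$, where $W_1,W_2$ are arbitrary quadratic forms on $\R^{3\times2}$.
\begin{itemize}
\item[\rm(a)] For any given $\omega$, the form $W$ is solvable on $(\omega,\partial\omega)$ if and only if $W_1$ is positive definite and $W_2$ is positive on all real rank-one matrices.
\item[\rm(b)] $W$ is solvable on every $(\omega,\partial\omega_d)$ if and only if $W_1$ is positive definite, $W_2\ge0$, and the complexified kernel of $W_2$ contains no rank-one matrix.
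\end{itemize}
\end{theorem}

We first record a consequence of solvability which also holds for coupled forms. Let $I_0$ denote \eqref{I} with $\Pi=0$.

\begin{lemma}\label{soft}
Let $W$ be solvable on $(\omega,\partial\omega_d)$. Suppose that $(y_n,R_n)\in\cA$, $\sup_nI_0(y_n,R_n)<\infty$ and $R_n\to R_\infty$ in $L^2$. Then $R_\infty\in H^1$, and $I_0(\cdot,R_\infty)$ attains its minimum over the admissible $y$.
\end{lemma}

\begin{proof}
For $t>0$, let $J(t)$ be the infimum of $I_0$ over the admissible pairs with $\|R-R_\infty\|_\omega\le t$. This function is non-increasing. It is bounded above by hypothesis, and below by solvability. Put $J_0=J(0+)$. Choose a bounded continuous function $\varphi$ with $\varphi(0)=0$ and $\varphi(t)>J_0-J(t)$ for $t>0$.

For $\Pi(R)=-\varphi(\|R-R_\infty\|_\omega)$ we have $\inf I\le J_0$, while $I(y,R)>J_0$ whenever $R\ne R_\infty$. So a minimizer of $I$, which exists by assumption, has $R=R_\infty$.
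\end{proof}

\begin{proof}[Proof of Theorem \ref{uncoupled}]
Sufficiency follows from Theorem \ref{explicit}. For necessity, let $W$ be solvable on $(\omega,\partial\omega_d)$. Take $g^*=(y^0,\id)$ and $n^*=0$, and write $y=y^0+v$. Then
\[
I_0=\int_\omega W_1\big(R^T\nabla v+(R^T-\id)\nabla y^0\big)+W_2(K)-f\cdot v\ dx,
\]
and the term $(R^T-\id)\nabla y^0$ is uniformly bounded.

\emph{Step 1: $W_1\ge0$.} If $W_1(M)<0$, Lemma \ref{fold} gives $(u,U)$ with $\int W_1(U^T\nabla u)<0$. Then $I_0(y^0+\lambda u,U)\to-\infty$ as $\lambda\to\infty$.

\emph{Step 2: $W_1$ has no zero of rank two.} Suppose $W_1(M)=0$, with $M=M'S$ as in Lemma \ref{fold}. We show that $\inf I_0=-\infty$ for every $f\ne0$.

Let $x_0$ be a Lebesgue point of $f$ with $f(x_0)\ne0$. Introduce coordinates
\[
x'=S(x-x_0)/r_0=e^t(\cos\phi,\sin\phi).
\]
For small $r_0$, the set $\{t\le2\}$ lies in $\omega$ and $\int_{\{t<0\}}f\,dx\neq0$. Choose an orthonormal basis $b_1,b_2,b_3$ with $b_3$ in the direction of this integral. The map
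\[
\Sigma(s,\vartheta)=\frac{b_1\cos\vartheta+b_2\sin\vartheta}{\cosh s}-b_3\tanh s
\]
is a conformal parametrization of the unit sphere. Let $\chi(t)\in[0,1]$ be a cut-off equal to $1$ for $|t|\le1$ and to $0$ for $|t|\ge2$. For odd $k$ put
\[
v_k=\frac{e^k}{k}\Big[\chi(t)\big(\Sigma(kt,k\phi)+\operatorname{sgn}(t)\,b_3\big)+2b_31_{\{t<0\}}\Big].
\]
This map is Lipschitz, and $|\nabla v_k|\le C$ for $|t|\ge1$.

On $\{|t|\le1\}$, the map $v_k$ is a conformal immersion in the variable $x'$. So there is a unique rotation field $R_k$ on this annulus for which $R_k^T\nabla v_k$ is a positive multiple of $M$. It satisfies $|\nabla R_k|\le Ck$. The loop $\phi\mapsto R_k$ is a product of $k$ full turns about $b_3$ and one full turn of the polar frame. It is contractible, because $k$ is odd. Hence $R_k$ lifts to $S^3$. Extend the lift constantly in $t$, interpolate to $1$ by means of $\chi$, and apply \eqref{proj}. This extends $R_k$ to $\omega$, with $R_k=\id$ for $|t|\ge2$ and $\int|\nabla R_k|^2\le Ck^2$.

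The membrane energy of $(y^0+v_k,R_k)$ is bounded. Also, $ke^{-k}v_k\to2b_31_{\{t<0\}}$ in $L^2$. Therefore, for some $c'>0$ and large $k$,
\[
I_0(y^0+v_k,R_k)\le Ck^2-c'e^k/k\to-\infty .
\]

\emph{Step 3: $W_1$ has no zero of rank one.} By Lemma \ref{soft} with $R_n=\id$, for every $f\in L^2$ the functional $\int W_1(\nabla v)-f\cdot v$ has a minimizer $v_f$ among the $H^1$ fields vanishing on $\partial\omega_d$. No such field $v\ne0$ has $\int W_1(\nabla v)=0$, as the choice $f=v$ shows. So $v_f$ is unique. By the Euler--Lagrange equation, $f\mapsto v_f$ is linear with closed graph. It is thus bounded into $H^1$ and compact into $L^2$.

Suppose $W_1(b\otimes\xi)=0$, and take $f_k=b\chi\cos(k\xi\cdot x)$ with $0\ne\chi\in C_c^\infty(\omega)$. Then $f_k\rightharpoonup0$ in $L^2$, and $\int W_1(\nabla f_k)$ is bounded. Testing the Euler--Lagrange equation with $f_k$ and with $v_{f_k}$, and using the Cauchy--Schwarz inequality, we get
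\[
\|f_k\|_\omega^4\le4\int W_1(\nabla f_k)\int W_1(\nabla v_{f_k})\le C\int f_k\cdot v_{f_k}\to0 .
\]
This is false. Thus $W_1$ is positive definite.

\emph{Step 4: the conditions on $W_2$.} Suppose the condition in (a) fails. Take the rotations $R_n$ of Lemma \ref{cone} with $D=\R^2$, rescaled into a disc inside $\omega$. If the condition in (b) fails, take them on $\omega=D\cap B_1$, clamped along the circular arc. In both cases $I_0(y^0,R_n)$ is bounded above. The fields $R_n$ converge in $L^2$ to a field with infinite Dirichlet integral. This contradicts Lemma \ref{soft}.
\end{proof}

\begin{remark}\label{vortex}
For coupled forms, (R3) does not follow from (R1), (R2) and (H1). Let $W=\dist^2(\cdot,N)$, where $N$ consists of the matrices with
\[
F_1=(p_1,p_2,0),\quad F_2=(-p_2,p_1,0),\quad K_1=2p_2e_3,\quad K_2=-2p_1e_3,\qquad p\in\R^2 .
\]
Conditions (R1) and (H1) are clear. The minors include $p_1^2+p_2^2$ and $-4p_1p_2$, so (R2) holds, and with it the linear Korn inequality.

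Write $z=x_1+ix_2$ and identify $\R^2\times\{0\}$ with $\mathbb C$. Then $y=\log z$, together with the rotation about $e_3$ by the angle $-2\arg z$, is a null state on $\{x_1>0\}$, with $p=x/|x|^2$. Replace $z$ by $z+1/n$, and multiply $y$ and the angle by a fixed cut-off supported in $B_1$ and equal to $1$ near $0$. On the half-disc, clamped along its arc, these pairs have bounded energy. Their rotations converge to a field that is not in $H^1$. By Lemma \ref{soft}, $W$ is not solvable there.
\end{remark}

\begin{remark}
The necessity results have the following limits. Steps 3 and 4 above, and Remark \ref{vortex}, use the full class of couple potentials $\Pi$ admitted in \cite{BN}. For coupled forms, Theorem \ref{converse} characterizes solvability that is stable under perturbation. We do not know whether a coupled form can be solvable on every $(\omega,\partial\omega_d)$ without being rigid. For coupled forms with a fully clamped boundary, we have given only sufficient conditions.
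\end{remark}

In the examples below, let $y^0\in C^1(\overline\omega)$. Assume that the initial directors $d_i^0=Q^0e_i$ are continuous on $\overline\omega$, with $d_3^0$ normal to the surface. The components $\tilde E,\tilde K\in\R^{3\times2}$ of $E^e,K^e$ in this frame arise from $F-F^0$ and $K-K^0$ by right multiplication with the continuous invertible matrix $(a^\alpha\cdot d^0_\beta)$. So (H1)--(H3) can be checked in these components. We write $\tilde K_\parallel$ for the upper $2\times2$ block of $\tilde K$ and $\tilde K_\perp$ for its last row, and similarly for $\tilde E$. In each example, sufficiency holds for all such curved shells, and necessity refers to plates.

\subsection{The isotropic case}

The general isotropic energy considered in \cite{BN} is
\begin{align*}
&\tfrac12\big[\alpha_1(\tr\tilde E_\parallel)^2+\alpha_2\tr(\tilde E_\parallel^2)+\alpha_3|\tilde E_\parallel|^2+\alpha_4|\tilde E_\perp|^2\big]\\
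&\qquad+\tfrac12\big[\beta_1(\tr\tilde K_\parallel)^2+\beta_2\tr(\tilde K_\parallel^2)+\beta_3|\tilde K_\parallel|^2+\beta_4|\tilde K_\perp|^2\big].
\end{align*}
Existence is proved there under the conditions
\begin{equation}\label{alpha}
2\alpha_1+\alpha_2+\alpha_3>0,\qquad\alpha_2+\alpha_3>0,\qquad\alpha_3-\alpha_2>0,\qquad\alpha_4>0
\end{equation}
and the same four inequalities for the $\beta_k$. By Theorems \ref{explicit} and \ref{uncoupled}, the exact range for \emph{clamped} shells is \eqref{alpha} together with
\begin{equation}\label{clamped}
\beta_3>0,\qquad\beta_1+\beta_2+\beta_3>0,\qquad\beta_4>0 .
\end{equation}
The exact range for \emph{arbitrary mixed} conditions is \eqref{alpha} together with
\begin{equation}\label{mixed}
\beta_2+\beta_3>0,\quad\beta_4>0,\quad\beta_3-\beta_2\ge0,\quad2\beta_1+\beta_2+\beta_3\ge0,\quad\beta_1+\beta_3>0 .
\end{equation}
To verify \eqref{clamped}, evaluate the second bracket at $b\otimes\xi$, with $|\xi|=1$ and $b=(b',b_3)$. The result is $(\beta_1+\beta_2)(b'\cdot\xi)^2+\beta_3|b'|^2+\beta_4b_3^2$. To verify \eqref{mixed}, write the bracket as
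\[
(\beta_2+\beta_3)|\operatorname{dev}\operatorname{sym}\tilde K_\parallel|^2+(\beta_3-\beta_2)|\operatorname{skew}\tilde K_\parallel|^2+\tfrac12(2\beta_1+\beta_2+\beta_3)(\tr\tilde K_\parallel)^2+\beta_4|\tilde K_\perp|^2 .
\]
A space of $2\times2$ matrices has no complex rank-one element exactly when it is zero or spanned by one invertible matrix. So the second or the third coefficient may vanish, but not both.

The range \eqref{clamped} contains an open set of indefinite energies. The range \eqref{mixed} contains the case $2\beta_1+\beta_2+\beta_3=0$. For a plate with directors $d_i=Re_i$ one has $\tr\tilde K_\parallel=d_1\cdot\partial_2d_3-d_2\cdot\partial_1d_3$. This case therefore describes bending energies that depend only on the symmetric part of $(d_\alpha\cdot\partial_\beta d_3)$, as in classical plate theory.

\subsection{The orthotropic case}

The orthotropic energy in \cite{BN} is a sum of four quadratic forms,
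\[
C^E(\tilde E_\parallel)+D^E(\tilde E_\perp)+C^K(\tilde K_\parallel)+D^K(\tilde K_\perp).
\]
By Theorem \ref{uncoupled}, the forms $C^E$, $D^E$ and $D^K$ must be positive definite. Given this, existence holds for clamped shells exactly when $C^K$ is positive on rank-one matrices. It holds for all mixed conditions exactly when $C^K\ge0$ and the kernel of $C^K$ is zero or spanned by an invertible matrix.

\subsection{The case of layered composites}

For layered shells, the in-plane components $(\tilde E_\parallel,\tilde K_\parallel)$ are coupled through a symmetric matrix
\[
\begin{pmatrix}A&B\\B^T&D\end{pmatrix}\in\R^{8\times8},
\]
while $\tilde E_\perp$ and $\tilde K_\perp$ enter through two separate forms. In \cite{BN} all three are required to be positive definite. Assume only that $A$ and the two separate forms are positive definite. The in-plane part of the reduced curvature energy is then given by $D-B^TA^{-1}B$. By Theorem \ref{explicit}, minimizers exist as soon as this Schur complement satisfies the condition stated for $C^K$ in the orthotropic case.

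{\footnotesize
\begin{thebibliography}{99}
\bibitem{BN} M. B\^{\i}rsan, P. Neff, Existence of minimizers in the geometrically non-linear 6-parameter resultant shell theory with drilling rotations, arXiv:1210.1251.
\bibitem{BN2} M. B\^{\i}rsan, P. Neff, Shells without drilling rotations: a representation theorem in the framework of the geometrically nonlinear 6-parameter resultant shell theory, arXiv:1312.2387.
\bibitem{Camp} S. Campanato, Propriet\`a di una famiglia di spazi funzionali, \emph{Ann. Scuola Norm. Sup. Pisa} 18 (1964), 137--160.
\bibitem{CGN} D. Ciotir, I.-D. Ghiba, P. Neff, Polyconvexity for Cosserat nonlinear elasticity and nonlinear couple-stress theory, arXiv:2608.23072.
\bibitem{GBLN} I.-D. Ghiba, M. B\^{\i}rsan, P. Lewintan, P. Neff, The isotropic Cosserat shell model including terms up to $O(h^5)$. Part II: Existence of minimizers, arXiv:2003.08594.
\bibitem{GLN} F. Gmeineder, P. Lewintan, P. Neff, Korn--Maxwell--Sobolev inequalities for general incompatibilities, arXiv:2212.13227.
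\bibitem{GNY} A. Grigor'yan, Yu. Netrusov, S.-T. Yau, Eigenvalues of elliptic operators and geometric applications, \emph{Surveys in Differential Geometry} IX (2004), 147--217.
\bibitem{HKL} R. Hardt, D. Kinderlehrer, F.-H. Lin, Existence and partial regularity of static liquid crystal configurations, \emph{Comm. Math. Phys.} 105 (1986), 547--570.
\bibitem{JN} J. Jeong, P. Neff, Existence, uniqueness and stability in linear Cosserat elasticity for weakest curvature conditions, \emph{Math. Mech. Solids} 15 (2010), 78--95.
\bibitem{Necas} J. Ne\v{c}as, \emph{Direct Methods in the Theory of Elliptic Equations}, Springer, 2012, Chapter 3.
\bibitem{N04} P. Neff, A geometrically exact Cosserat shell-model including size effects, avoiding degeneracy in the thin shell limit. Part I, \emph{Contin. Mech. Thermodyn.} 16 (2004), 577--628.
\bibitem{N07} P. Neff, A geometrically exact planar Cosserat shell-model with microstructure: existence of minimizers for zero Cosserat couple modulus, \emph{Math. Models Methods Appl. Sci.} 17 (2007), 363--392.
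\bibitem{SU} R. Schoen, K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, \emph{J. Differential Geom.} 18 (1983), 253--268.
\bibitem{SB} B. L. Sharma, N. Basak, Null Lagrangians in Cosserat elasticity, arXiv:2009.03490.
\bibitem{SSN} M. Shirani, D. J. Steigmann, P. Neff, The Legendre--Hadamard condition in Cosserat elasticity theory, arXiv:2006.01539.
\bibitem{Smith} K. T. Smith, Formulas to represent functions by their derivatives, \emph{Math. Ann.} 188 (1970), 53--77.
\bibitem{TV} J. Tamba\v{c}a, I. Vel\v{c}i\'c, Existence theorem for nonlinear micropolar elasticity; Semicontinuity theorem in the micropolar elasticity, \emph{ESAIM Control Optim. Calc. Var.} 16 (2010), 92--110 and 337--355.
\bibitem{Terpstra} F. J. Terpstra, Die Darstellung biquadratischer Formen als Summen von Quadraten mit Anwendung auf die Variationsrechnung, \emph{Math. Ann.} 116 (1939), 166--180.
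\bibitem{Wente} H. C. Wente, An existence theorem for surfaces of constant mean curvature, \emph{J. Math. Anal. Appl.} 26 (1969), 318--344.
\end{thebibliography}}

\end{document}
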